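\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcorollary}[alphtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{question*}{Question}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Fix}{\operatorname{Fix}}

\title{Tiling beyond nonpositive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reduce the question of Chou and Weiss, whether every group is monotileable, to finitely generated simple groups. As a consequence, all locally graded groups are monotileable. We prove the same for free Burnside groups of large odd exponent and for all micro-supported groups, with F{\o}lner tiles when the latter are countable and amenable. We also show that countable acylindrically hyperbolic groups have CCC tilings, answering a question of MacManus and Mineh.
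\end{abstract}

\maketitle

\section{Introduction}

A finite subset $T$ of a group $G$ is a \emph{tile} if some family of left translates of $T$ partitions $G$. The group is \emph{monotileable} if each of its finite subsets extends to a tile. The following problem goes back to Chou \cite{Chou} and Weiss \cite{Weiss}.

\begin{question*}
Are all groups monotileable?
\end{question*}

The motivation comes from ergodic theory: in an amenable group, the tiles are the shapes for which the Rokhlin lemma holds \cite{OW}. For this reason Weiss asked in particular whether every countable amenable group has a F{\o}lner sequence of tiles.

Two methods have been available. The first is algebraic. Chou showed that monotileability passes to extensions and directed unions and holds for residually finite groups, and Weiss found F{\o}lner tiles in solvable groups and in residually finite amenable groups. The second is geometric. Akhmedov \cite{Akhmedov} treated hyperbolic groups, and MacManus and Mineh \cite{MM} extended his method to acylindrically hyperbolic groups. Neither method applies to Thompson's group $\mathbf F$, to free Burnside groups of large odd exponent, or to infinite finitely generated simple amenable groups. We treat the first two and the standard examples of the third.

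Our first result locates the whole problem among simple groups.

\begin{alphtheorem}\label{thmA}
Suppose that every nontrivial finitely generated subgroup of $G$ has a nontrivial monotileable quotient. Then $G$ is monotileable.

In particular, all groups are monotileable if and only if all finitely generated simple groups are. The same equivalence holds within the class of amenable groups.
\end{alphtheorem}

A group is \emph{locally graded} if each of its nontrivial finitely generated subgroups has a nontrivial finite quotient.

\begin{alphcorollary}\label{corB}
Locally graded groups are monotileable. This includes all locally indicable groups, all left-orderable amenable groups, all groups of increasing $C^1$ diffeomorphisms of $[0,1]$, and all groups of increasing piecewise projective homeomorphisms of $\mathbb R$.
\end{alphcorollary}

The last class contains $\mathbf F$ and the nonamenable groups of Monod \cite{Monod}. Note that every nontrivial normal subgroup of $\mathbf F$ contains a copy of $\mathbf F$, so no induction on the structure of the group can reach it.

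The next two theorems require no quotients, and so apply to simple groups. Call elements $a,b\in G$ \emph{aperiodically free} if every nonempty reduced word in $a^{\pm1},b^{\pm1}$ that represents $1$ has a subword $v^5$ with $v$ nonempty.

\begin{alphtheorem}\label{thmC}
Every group containing an aperiodically free pair is monotileable. Moreover, each finite subset $F$ lies in a tile whose size depends only on $|F|$.
\end{alphtheorem}

A basis of a free subgroup of rank two is such a pair, so this contains the theorems that hyperbolic and acylindrically hyperbolic groups are monotileable. The hypothesis is also satisfied by groups of finite exponent.

\begin{alphcorollary}\label{corD}
The free Burnside group $B(r,n)$ is monotileable if $r\geq2$ and $n$ has a sufficiently large odd divisor. So is every group containing it.
\end{alphcorollary}

A group is \emph{micro-supported} if it acts faithfully by homeomorphisms on a nonempty Hausdorff space so that, for every nonempty open set $U$, some nontrivial element fixes all points outside $U$.

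\begin{alphtheorem}\label{thmE}
Micro-supported groups are monotileable. Every countable amenable micro-supported group has a F{\o}lner sequence of tiles.
\end{alphtheorem}

This answers Weiss's question for the simple amenable groups of Juschenko and Monod \cite{JM} and for the simple groups of intermediate growth of Nekrashevych \cite{Nek}, which are micro-supported on a Cantor set.

Gao, Jackson and Seward \cite{GJS} introduced the stronger \emph{CCC} property, which asks for an exhaustion by tiles, each one tiled by its predecessor. They proved it for several classes of countable groups, including residually finite groups, nilpotent groups and free products. Further examples, built by extensions, appear in \cite{CMR}. The last question of \cite{MM} asks whether it holds for hyperbolic and acylindrically hyperbolic groups.

\begin{alphtheorem}\label{thmF}
Countable acylindrically hyperbolic groups are CCC. So is every subgroup of Thompson's group $\mathbf V$ that contains $\mathbf F$.
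\end{alphtheorem}

We do not settle the question of Chou and Weiss. Our results show that if it has a negative answer, then some counterexample is finitely generated, infinite and simple, is not micro-supported, and contains no aperiodically free pair.

\medskip

Let us sketch the proofs. For Theorem~\ref{thmA} we use Chou's construction of tiles in extensions, but we induct on the size of the finite set $F$ and not on the group. Any quotient which separates two points of $F$ leaves a smaller set to be dealt with in the kernel.

For Theorem~\ref{thmC} we follow Akhmedov \cite{Akhmedov} in adding distant points to $F$, with which gaps can be filled. Here there is no geometry to control how these points interact with $F$. We therefore add many of them, arranged so that their translates overlap in a treelike pattern, and remove the remaining collisions with the Lov\'asz local lemma.

For Theorems~\ref{thmE} and~\ref{thmF} we partition a $G$-set into translates of one subset. Such a partition can be shifted by a different element of $F$ over each piece of a coarser partition, and this forces $F$ into the resulting tile.

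\section{Preliminaries}

All group actions are on the right.

\subsection{Tiles}
We first collect some standard facts.

\begin{lemma}\label{lem:basic}
Let $T$ be a nonempty finite subset of $G$.
\begin{enumerate}
\item If $T$ is a tile, then so are $gT$ and $Tg$ for all $g\in G$.
\item If $T$ is a tile of a subgroup of $G$, then it is a tile of $G$.
\item If every finite subset of $G$ can be covered by pairwise disjoint left translates of $T$, then $T$ is a tile.
\end{enumerate}
\end{lemma}

\begin{proof}
The first is immediate, and for the second we tile each left coset. For the third, let $V\subset G$ be finite. The sets $C\subset G$ for which the translates $cT$, $c\in C$, are disjoint and cover $V$ form a nonempty closed subset of $\{0,1\}^G$. By compactness, these subsets have a common point.
\end{proof}

A countable group $G$ is CCC if there are finite sets $T_n,A_n\subset G$ for $n\geq 0$, all containing $1$, with
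\begin{equation}\label{eq:ccc}
T_{n+1}=\bigsqcup_{u\in A_n}uT_n \qquad\text{and}\qquad G=\bigcup_n T_n .
\end{equation}
Indeed, the sets $C_n=\bigcup_{m\geq n}A_m\cdots A_n$ then contain $1$ and satisfy $G=\bigsqcup_{c\in C_n}cT_n$ and $C_n=C_{n+1}A_n$. These tilings are coherent, centered and cofinal in the sense of \cite{GJS}; see also \cite{CMR}. If $K\lhd G$ is finite and $G/K$ is CCC, then so is $G$: take preimages of the $T_n$ and lifts of the $A_n$.

\subsection{Quoted results}
We use the following four classical theorems.

\begin{theorem}[Local lemma, {\cite[Chapter 5]{AS}}]\label{thm:lll}
Consider finitely many events determined by independent random variables. Suppose that each has probability at most $p$ and shares variables with at most $D$ of the others. If $ep(D+1)\leq1$, then with positive probability none of them occurs.
\end{theorem}

\begin{theorem}[Neumann, \cite{Neumann}]\label{thm:neumann}
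No group is a finite union of cosets of subgroups of infinite index.
\end{theorem}

A word is \emph{cube-free} if it has no subword $v^3$ with $v$ nonempty.

\begin{theorem}[Thue, see {\cite[Chapter 2]{Lothaire}}]\label{thm:thue}
The infinite Thue--Morse word in the letters $a,b$ is cube-free, and $aa$ occurs in it infinitely often.
\end{theorem}

A nonempty finite set $T\subset G$ is \emph{$(K,\varepsilon)$-invariant} if $|TK\setminus T|\leq\varepsilon|T|$.

\begin{theorem}[Ornstein--Weiss, \cite{OW}; see also \cite{CJKMST}]\label{thm:ow}
Let a countably infinite amenable group $G$ act essentially freely on a standard probability space, preserving the measure. Let $K\subset G$ be finite and $\varepsilon>0$. Then there are $(K,\varepsilon)$-invariant sets $F_1,\dots,F_s$ and measurable sets $B_1,\dots,B_s$ such that the sets $B_jf$, for $1\leq j\leq s$ and $f\in F_j$, are pairwise disjoint and their union has measure greater than $1-\varepsilon$.
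\end{theorem}

\section{Passing to simple groups}

The next lemma is Chou's argument for extensions \cite{Chou}. What matters to us is that the lift $s$ is arbitrary.

\begin{lemma}\label{lem:extension}
Let $\pi\colon H\to Q$ be a surjective homomorphism with kernel $N$. Let $T_N$ and $T_Q$ be tiles of $N$ and $Q$, and let $s\colon T_Q\to H$ satisfy $\pi(s(q))=q$ for all $q$. Then $T_N\,s(T_Q)$ is a tile of $H$.
\end{lemma}

\begin{proof}
Choose $C\subset H$ and $D\subset N$ such that $Q=\bigsqcup_{c\in C}\pi(c)T_Q$ and $N=\bigsqcup_{d\in D}dT_N$. Then
\[
H=\bigsqcup_{c\in C}\ \bigsqcup_{q\in T_Q}cNs(q)=\bigsqcup_{c\in C}\ \bigsqcup_{d\in D}cd\,T_N\,s(T_Q).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\mathcal C$ be the class of groups in which every nontrivial finitely generated subgroup has a nontrivial monotileable quotient. Then every group in $\mathcal C$ is monotileable.
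\end{proposition}

\begin{proof}
Observe that $\mathcal C$ is closed under subgroups. We prove by induction on $n$ that, in every group in $\mathcal C$, every subset of size $n$ lies in a tile. This is clear for $n=1$.

Let $G\in\mathcal C$ and $F\subset G$ with $|F|=n\geq2$. By Lemma~\ref{lem:basic}, we may assume that $1\in F$, and it suffices to find a tile of $H=\langle F\rangle$ containing $F$. Let $\pi\colon H\to Q$ be a nontrivial monotileable quotient, with kernel $N$. As $\pi(F)$ contains $1$ and generates $Q$, we have $|\pi(F)|\geq2$.

Choose a tile $T_Q\supset\pi(F)$ of $Q$, and a lift $s\colon T_Q\to H$ with $s(q)\in F$ for all $q\in\pi(F)$. Put
\[
F'=\{f\,s(\pi(f))^{-1}: f\in F\}\subset N .
\]
All the elements $f=s(q)$ with $q\in\pi(F)$ contribute the identity to this set. Hence $|F'|\leq n-|\pi(F)|+1<n$. Since $N\in\mathcal C$, there is a tile $T_N\supset F'$ of $N$. Now $T_N\,s(T_Q)$ contains $F$, and it is a tile of $H$ by Lemma~\ref{lem:extension}.
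\end{proof}

\section{Tiles from aperiodic words}

In this section $G$ is a group with an aperiodically free pair $a,b$. We begin by producing infinitely many elements with a similar property.

\begin{lemma}\label{lem:coding}
There are $z_1,z_2,\ldots\in G$ such that $z_{i_1}^{\varepsilon_1}\cdots z_{i_m}^{\varepsilon_m}\neq1$ whenever $m\geq1$, each $\varepsilon_r$ is $\pm1$, consecutive indices are distinct, and the sequence $i_1\dots i_m$ is cube-free.
\end{lemma}

\begin{proof}
Let $t_1t_2\dots$ be the Thue--Morse word in $a,b$. Choose positive integers $n_1,n_2,\dots$ with $t_{n_i}=t_{n_i+1}=a$ and $n_{i+1}>2n_i$. Put
\[
u_i=t_1\cdots t_{n_i},\qquad z_i=u_ib^3u_i^{-1}.
\]
For $i<j$ let $s_{ij}$ be the word $t_{n_i+1}\cdots t_{n_j}$ and let $s_{ji}$ be its inverse. Let $s_{ii}$ be empty. Thus $s_{ij}$ represents $u_i^{-1}u_j$.

For $i\neq j$, the word $s_{ij}$ is cube-free, and it begins and ends with $a^{\pm1}$. It also determines the ordered pair $(i,j)$. Indeed, its sign tells us which index is larger, and if $i<j$ then its length $n_j-n_i$ lies strictly between $n_{j-1}$ and $n_j$.

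The product in the statement is conjugate to the element represented by the nonempty reduced word
\[
w=b^{3\varepsilon_1}s_{i_1i_2}\,b^{3\varepsilon_2}s_{i_2i_3}\cdots b^{3\varepsilon_m}s_{i_mi_1}.
\]
The only occurrences of $b^{\pm3}$ in $w$ are the displayed ones, which we call \emph{markers}. It suffices to show that $w$ contains no fifth power, so suppose that it contains $v^5$. No letter occurs four times in a row in $w$, so $|v|\geq2$.

If $v^5$ contains no marker, then after deleting at most two letters from each end it lies inside a single word $s_{ij}$. That word then contains $v^3$, which is impossible.

Otherwise, by periodicity, some marker begins in the first copy of $v$. Since $|v|\geq2$, markers also begin $|v|$, $2|v|$ and $3|v|$ letters later. The three subwords between these four starting points are equal. Each is a concatenation of blocks $b^{3\varepsilon_r}s_{i_ri_{r+1}}$ with $r<m$. The markers determine the division into blocks, and each block determines $i_r$. Hence $i_1\dots i_m$ contains a cube, a contradiction.
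\end{proof}

Fix such a sequence. Its terms are distinct, since $z_i^{-1}z_j\neq1$ for $i\neq j$. Let $k\geq7$, and write $Z=\{z_1,\dots,z_k\}$. The translates of $Z$ containing a point $x$ are the sets $cZ$ with $c\in xZ^{-1}$. The next lemma is the treelike property that we need. Its proof uses a counting argument in the style of Rosenfeld \cite{Rosenfeld}.

\begin{lemma}\label{lem:lists}
For every finite $V\subset G$ there are sets $L(x)\subset xZ^{-1}$, $x\in V$, each of size at least $k-6$, such that the sets
\[
cZ\setminus\{x\}\qquad(x\in V,\ c\in L(x))
\]
are pairwise disjoint.
\end{lemma}

\begin{proof}
We induct on $|V|$, the empty case being trivial. Say that an index $i\leq k$ is \emph{blocked} at $x\in V$ if $xz_i^{-1}Z\setminus\{x\}$ meets $x'z_l^{-1}Z\setminus\{x'\}$ for some $x'\in V\setminus\{x\}$ and some $l\leq k$. We claim that there is $x\in V$ at which at most six indices are blocked.

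Granting this, apply the inductive hypothesis to $V\setminus\{x\}$, and let $L(x)$ consist of the $xz_i^{-1}$ with $i$ not blocked at $x$. It remains to compare two members of $L(x)$. If $z_i^{-1}z_j=z_{i'}^{-1}z_{j'}$ with $i\neq i'$, $j\neq i$ and $j'\neq i'$, then $z_i^{-1}z_jz_{j'}^{-1}z_{i'}=1$. After cancelling the middle letters if $j=j'$, this contradicts Lemma~\ref{lem:coding}.

To prove the claim, suppose that at least seven indices are blocked at every point of $V$. If $i$ is blocked at $x$, then some $x'\in V\setminus\{x\}$ has the form $xz_i^{-1}z_jz_h^{-1}z_l$ with $j\neq i$ and $h\neq l$. If $j=h$, then $x'=xz_i^{-1}z_l$ and $l\neq i$. In either case we have a word of length $2$ or $4$, with first index $i$ and with consecutive indices distinct, leading from $x$ to a point of $V$. Fix one such word for each blocked pair $(x,i)$, and call it a \emph{step}.

Consider walks made of steps, starting from a fixed point of $V$. Call a walk \emph{good} if its full sequence of indices is cube-free and has consecutive terms distinct. Let $N_n$ be the number of good walks with $n$ steps, so that $N_0=1$. We show by induction that $N_{n+1}\geq2N_n$.

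A good walk with $n$ steps can be extended by one step in at least six ways while keeping consecutive indices distinct. If such an extension is not good, its index sequence contains a cube $v^3$, with $|v|=p\geq2$, whose last term lies in the last step. Steps have length at most $4$, so each of the last $\lfloor p/2\rfloor$ steps begins among the last $2p$ terms of the cube. The first index of such a step equals the index $p$ places earlier. As a step is determined by its starting point and its first index, the extended walk is determined by $p$ and by its first $n+1-\lfloor p/2\rfloor$ steps. These steps form a good walk. Therefore
\[
N_{n+1}\geq6N_n-2\sum_{j=1}^{n+1}N_{n+1-j}\geq6N_n-4N_n=2N_n .
\]

In particular there is a good walk with $|V|$ steps. It visits some point of $V$ twice, and the word read between the two visits contradicts Lemma~\ref{lem:coding}.
\end{proof}

We next move $F$ into general position with respect to $Z$.

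\begin{lemma}\label{lem:generic}
For every finite $F\subset G$ there is $g\in G$ such that $Fg\cap Z=\emptyset$ and $|Z^{-1}f\cap yZ|\leq1$ for all $f\in Fg$ and $y\in G$.
\end{lemma}

\begin{proof}
Let $i,i'\leq k$ be distinct. The conjugates $z_l^{-1}(z_iz_{i'}^{-1})z_l$ with $l>k$ are pairwise distinct. Indeed, an equality between two of them gives a relation with index sequence $l,i,i',l,l',i',i,l'$, contrary to Lemma~\ref{lem:coding}. So the centraliser of $z_iz_{i'}^{-1}$ has infinite index in $G$.

Let $f=f_0g$ with $f_0\in F$. If $z_i^{-1}f=yz_j$ and $z_{i'}^{-1}f=yz_{j'}$, then
\[
g^{-1}\big(f_0^{-1}z_iz_{i'}^{-1}f_0\big)g=z_j^{-1}z_{j'} .
\]
For fixed $f_0,i,i',j,j'$, the solutions $g$ lie in one coset of a subgroup of infinite index. The condition $Fg\cap Z=\emptyset$ excludes finitely many further elements, which are cosets of the trivial subgroup. Theorem~\ref{thm:neumann} now provides $g$.
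\end{proof}

The use of the local lemma below is a variant of Alon's argument for independent transversals \cite{Alon}.

\begin{proposition}\label{prop:aperiodic}
For every $m\geq1$ there is $k$, independent of $G$, with the following property. If $F\subset G$ has size $m$, then $Fg\cup Z$ is a tile for some $g\in G$.
\end{proposition}

\begin{proof}
Put $\Delta=m^2$; the value of $k$ will be fixed below. Replace $F$ by the translate given by Lemma~\ref{lem:generic}, and let $T=F\sqcup Z$. By Lemma~\ref{lem:basic}, it suffices to cover an arbitrary finite set $V$ by disjoint translates of $T$.

Take the lists $L(x)$ from Lemma~\ref{lem:lists}. They are pairwise disjoint, because $cZ\setminus\{x\}$ and $cZ\setminus\{x'\}$ always meet. Let $L$ be their union. For $c\in L(x)$ write
\[
c^*=cT\setminus\{x\}=cF\sqcup(cZ\setminus\{x\}).
\]
For distinct $c,d\in L$, say that $d$ \emph{obstructs} $c$ if $cF\cap d^*\neq\emptyset$. By Lemma~\ref{lem:lists}, if $c^*$ meets $d^*$ then one of $c,d$ obstructs the other. We have three estimates.

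\begin{enumerate}
\item \emph{Each $c$ is obstructed by at most $\Delta$ elements.} A point of $cF$ lies in $dF$ for at most $m-1$ other elements $d$. It lies in $d^*\setminus dF$ for at most one $d$, by Lemma~\ref{lem:lists}.
\item \emph{Each $d$ obstructs at most $\Delta$ elements of any one list $L(x)$.} At most $m(m-1)$ elements $c\neq d$ satisfy $cF\cap dF\neq\emptyset$. For each $f\in F$, at most one $c\in xZ^{-1}$ satisfies $cf\in dZ$, by Lemma~\ref{lem:generic}.
\item \emph{Each $d$ obstructs at most $m(k+m)$ elements altogether,} since these lie in $dTF^{-1}$.
\end{enumerate}

Let $N(c)$ consist of $c$ and the elements that obstruct it. Select each element of $L$ independently with probability $1/(2\Delta)$, and say that $c$ \emph{survives} if it is the unique selected element of $N(c)$. The sets $c^*$ of the survivors are pairwise disjoint. By (1), each $c$ survives with probability at least
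\[
\frac1{2\Delta}\Big(1-\frac1{2\Delta}\Big)^{\Delta}\geq\frac1{4\Delta}.
\]

Let $\mathcal B_x$ be the event that $L(x)$ has fewer than two survivors. By (1) and (2), for $c\in L(x)$ the set $N(c)$ meets $N(c')$ for at most $(\Delta+1)^2$ elements $c'\in L(x)$, counting $c$ itself. So we can find $2\ell$ elements of $L(x)$ whose sets $N(c)$ are pairwise disjoint, where
\[
\ell=\Big\lfloor\frac{k-6}{2(\Delta+1)^2}\Big\rfloor .
\]
These elements survive independently. Splitting them into two halves, we see that $\mathcal B_x$ has probability at most $2(1-1/(4\Delta))^\ell$. On the other hand, by (1) and (3), $\mathcal B_x$ shares variables with at most $k(\Delta+1)(1+m(k+m))$ of the other events. The first bound decays exponentially in $k$ and the second is polynomial. Hence Theorem~\ref{thm:lll} applies once $k$ is large enough in terms of $m$, and we fix such a $k$.

We have thus found two elements in each list $L(x)$ such that all the corresponding sets $c^*$ are pairwise disjoint. For $x,y\in V$, draw an arrow from $x$ to $y$ if $y\in c^*$ for one of the two elements $c$ belonging to $x$. Each point receives at most one arrow, produced by exactly one $c$. The directed cycles are therefore pairwise disjoint.

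Now keep just one element $c(x)$ for each $x\in V$, as follows. On each directed cycle pick a point $x$, and keep the element which does not produce the arrow of the cycle leaving $x$. At all other points choose arbitrarily. The remaining arrows contain no directed cycle, so we can order $V$ in such a way that they all point forwards.

Go through $V$ in this order, placing the translate $c(x)T$ whenever $x$ has not yet been covered. This covers $V$. Suppose that $c(x)T$ is placed before $c(y)T$. Then $y\notin c(x)T$ by the rule, and $x\notin c(y)^*$ because arrows point forwards. As $c(x)^*\cap c(y)^*=\emptyset$, the two translates are disjoint.
\end{proof}

\section{Towers}

\subsection{Gluing towers}
Let $X$ be a nonempty $G$-set.

\begin{definition}
A \emph{tower} is a finite partition of $X$ whose parts are all translates of one another.
\end{definition}

If $X=\bigsqcup_{t\in T}Et$ with $T$ finite, then $T$ is a tile. To see this, fix $x\in X$ and let $C=\{g\in G:xg\in E\}$. For each $g\in G$ there is exactly one $t\in T$ with $xg\in Et$, that is, with $gt^{-1}\in C$.

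\begin{lemma}\label{lem:gluing}
Let $\cP$ be a finite partition of $X$, let $\cQ$ be a tower, and let $E\in\cQ$. Let $F\subset G$ be finite and nonempty. Suppose that $\cQ f$ refines $\cP$ for all $f\in F$, and that the sets $Ef$ lie in pairwise distinct parts of $\cP$. If $U$ is a union of parts of $\cP$ containing all the $Ef$, then
\[
U=\bigsqcup_{u\in A}Eu
\]
for some finite set $A\supset F$.
\end{lemma}

\begin{proof}
Let $P\subset U$ be a part of $\cP$. If $P$ contains $Ef$, then $f$ is unique, and we subdivide $P$ using $\cQ f$. Otherwise we subdivide $P$ using $\cQ f$ for any $f\in F$. All the resulting pieces are translates of $E$, and the sets $Ef$ are among them. Choose one translating element for each piece, taking $f$ for $Ef$.
\end{proof}

\begin{proposition}\label{prop:ccc}
Let $G$ be countable, and let $\mathfrak F$ be a nonempty $G$-invariant family of towers on $X$, any two of which have a common refinement in $\mathfrak F$. Suppose there is $x\in X$ such that, for every $g\neq1$, some member of $\mathfrak F$ separates $x$ from $xg$. Then $G$ is CCC.
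\end{proposition}

\begin{proof}
We may add the trivial partition to $\mathfrak F$. List the elements of $G$ as $g_0,g_1,\dots$. We construct $\cQ_n\in\mathfrak F$ and finite sets $T_n\ni1$ such that $X=\bigsqcup_{t\in T_n}E_nt$, where $E_n$ is the part of $\cQ_n$ containing $x$. Start with $\cQ_0=\{X\}$ and $T_0=\{1\}$.

Given $\cQ_n$ and $T_n$, choose $t\in T_n$ with $xg_n\in E_nt$. Put $h=g_nt^{-1}$, so that $xh\in E_n$. Choose $\cP\in\mathfrak F$ which refines $\cQ_n$ and, if $h\neq1$, separates $x$ from $xh$. Let $\cQ_{n+1}\in\mathfrak F$ refine both $\cP$ and $\cP h^{-1}$. Lemma~\ref{lem:gluing} applies with $F=\{1,h\}$ and $U=E_n$, and gives
\[
E_n=\bigsqcup_{u\in A_n}E_{n+1}u,\qquad\{1,h\}\subset A_n .
\]
The sets $E_{n+1}ut'$, for $u\in A_n$ and $t'\in T_n$, partition $X$. In particular the products $ut'$ are distinct, and we may take $T_{n+1}=\bigsqcup_{u\in A_n}uT_n$. This set contains $ht=g_n$, so \eqref{eq:ccc} holds.
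\end{proof}

\subsection{Spaces of sections}
By a \emph{bundle} we mean an equivariant surjection $\widetilde\Omega\to\Omega$ of $G$-sets with finite fibres. Let $X$ be its set of sections, with the action
\[
(\xi g)(\omega)=\xi(\omega g^{-1})\,g .
\]
The product $\mu$ of the uniform measures on the fibres is $G$-invariant. For finite $S\subset\Omega$, let $\cP_S$ be the partition of $X$ according to the restriction to $S$. Then $\cP_Sg=\cP_{Sg}$.

Call $S$ \emph{independent} if, for each $s\in S$, some subgroup of $G$ permutes the fibre over $s$ transitively and fixes every point of the fibres over $S\setminus\{s\}$. In this case $\cP_S$ is a tower, since we can pass from any part to any other by changing one coordinate at a time.

\begin{lemma}\label{lem:independent}
Let $G$ be micro-supported, let $W\subset G$ be finite, and let $\varepsilon>0$. There are a bundle $\widetilde\Omega\to\Omega$ and a finite set $S\subset\Omega$ such that:
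\begin{enumerate}
\item $SW^{-1}$ is independent;
\item with $\mu$-probability greater than $1-\varepsilon$, the sections $\xi w$, $w\in W$, have pairwise distinct restrictions to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may enlarge $W$ so that $|W|\geq2$. Choose $r$ with $|W|^22^{-r}<\varepsilon$. Let $I$ be a finite index set, and assign to each $i\in I$ a pair of distinct elements $w_i,w_i'\in W$, so that each unordered pair is used $r$ times.

In the space on which $G$ acts, we choose nonempty open sets $U_i$, $i\in I$, such that for all $w,w'\in W$:
\begin{itemize}
\item $U_iw_i^{-1}\cap U_iw_i'^{-1}=\emptyset$;
\item either $w^{-1}$ and $w'^{-1}$ agree on $U_i$, or $U_iw^{-1}\cap U_iw'^{-1}=\emptyset$;
\item $U_iw^{-1}\cap U_jw'^{-1}=\emptyset$ whenever $i\neq j$.
\end{itemize}
These conditions persist when the $U_i$ shrink, so we may arrange them one at a time. The first can be met because the action is faithful and the space is Hausdorff. For the second, if the two maps differ at a point of $U_i$, we shrink $U_i$ around that point. For the third, each nonempty open set has at least two points. So there are $y\in U_i$ and $y'\in U_j$ with $yw^{-1}\neq y'w'^{-1}$, and we shrink around these.

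Let $g_i\neq1$ fix all points outside $U_i$, and let $\Fix(U_i)$ be the pointwise stabiliser of $U_i$. The subgroups $\langle g_i\rangle$ and $\Fix(U_i)$ commute and intersect trivially. Choose a proper subgroup $J_i$ of finite index in $\langle g_i\rangle$, and put
\[
H_i=\langle g_i\rangle\times\Fix(U_i),\qquad H_i'=J_i\times\Fix(U_i).
\]
Our bundle is the natural map $\bigsqcup_iH_i'\backslash G\to\bigsqcup_iH_i\backslash G$. Its fibres have at least two points. Let $\omega_i$ be the trivial coset of $H_i$, and let $S=\{\omega_i:i\in I\}$.

Since $H_i$ preserves $U_i$, the point $\omega_iw^{-1}$ determines the open set $U_iw^{-1}$. If $w^{-1}$ and $w'^{-1}$ agree on $U_i$, then $w^{-1}w'\in\Fix(U_i)$, and so $\omega_iw^{-1}=\omega_iw'^{-1}$. Thus distinct points of $SW^{-1}$ correspond to disjoint open sets.

The fibre over $\omega_iw^{-1}$ consists of the cosets $H_i'g_i^nw^{-1}$, and $\langle wg_iw^{-1}\rangle$ permutes them transitively. Let $\omega_jv^{-1}$ be a different point of $SW^{-1}$, where $v\in W$. The element $v^{-1}(wg_iw^{-1})v$ moves only points of $U_iw^{-1}v$, which is disjoint from $U_j$. It therefore lies in $\Fix(U_j)$, and so $wg_iw^{-1}$ fixes each coset $H_j'g_j^nv^{-1}$. This proves (1).

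The points $\omega_iw_i^{-1}$ and $\omega_iw_i'^{-1}$, $i\in I$, are all distinct. Hence the events $(\xi w_i)(\omega_i)=(\xi w_i')(\omega_i)$ are independent, and each has probability at most $1/2$. So for distinct $w,w'\in W$, the sections $\xi w$ and $\xi w'$ agree on $S$ with probability at most $2^{-r}$. This gives (2).
\end{proof}

The next proof assembles a tile from F{\o}lner pieces, as Weiss did for residually finite groups \cite{Weiss}. Towers take the place of finite quotients.

\begin{proposition}\label{prop:folner}
Let $G$ be countable, amenable and micro-supported. For every finite $K\subset G$ and every $\varepsilon>0$, there is a $(K,(2|K|+1)\varepsilon)$-invariant tile.
\end{proposition}

\begin{proof}
We may assume $\varepsilon<1/2$. The group is infinite, since there are arbitrarily many disjoint nonempty open sets, each supporting a nontrivial element. Let it act on $\{0,1\}^G$ by $(yg)(h)=y(gh)$. This action is essentially free for the uniform product measure, so Theorem~\ref{thm:ow} provides sets $F_j$ and $B_j$.

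We may take the $B_j$ to be clopen. Indeed, approximate them closely by clopen sets, and then delete from each the points responsible for overlaps between the translates; these points form a clopen set of small measure. Thus $R=\bigcup_jB_jF_j$ is clopen, with measure greater than $1-\varepsilon$. Choose a finite $W\subset G$ such that membership of $R$ and of each $B_j$ depends only on the coordinates in $W$. Apply Lemma~\ref{lem:independent} to $W$ and $\varepsilon$.

Given a function $\varphi\colon X\to\{0,1\}$ that is constant on the parts of $\cP_S$, define an equivariant map
\[
\Phi\colon X\to\{0,1\}^G,\qquad\Phi(\xi)(h)=\varphi(\xi h).
\]
Choose $\varphi$ uniformly at random among such functions. For each $\xi$ as in Lemma~\ref{lem:independent}(2), the restriction of $\Phi(\xi)$ to $W$ is uniformly distributed. So the expectation of $\mu(\Phi^{-1}(R))$ is at least $(1-\varepsilon)^2$, and we can fix $\varphi$ with $\mu(\Phi^{-1}(R))\geq1-2\varepsilon$.

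The sets $\Phi^{-1}(B_j)$ and $X\setminus\Phi^{-1}(R)$ are unions of parts of the tower $\cP_{SW^{-1}}$. Fixing a part $E$, we can write
\[
\Phi^{-1}(B_j)=\bigsqcup_{u\in A_j}Eu,\qquad X\setminus\Phi^{-1}(R)=\bigsqcup_{u\in A_0}Eu
\]
with $A_0,\dots,A_s$ finite. The sets $Eu$ with $u\in A_0$, together with the sets $Euf$ with $j\geq1$, $u\in A_j$ and $f\in F_j$, partition $X$. Hence
\[
T=A_0\sqcup\bigsqcup_{j\geq1}\ \bigsqcup_{u\in A_j}uF_j
\]
is a tile. Every translate of $E$ has measure $1/|T|$, so $|A_0|\leq2\varepsilon|T|$. Finally,
\[
|TK\setminus T|\leq|K|\,|A_0|+\varepsilon\sum_{j\geq1}|A_j|\,|F_j|\leq(2|K|+1)\varepsilon|T|.\qedhere
\]
\end{proof}

\section{Main results}

It remains to assemble the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thmA}]
The first assertion is Proposition~\ref{prop:reduction}. The others follow because every nontrivial finitely generated group has a simple quotient, and amenability passes to subgroups and quotients.
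\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
Finite groups are monotileable, so Theorem~\ref{thmA} applies to locally graded groups. A group is locally indicable if each nontrivial finitely generated subgroup maps onto $\ZZ$, and such a group is locally graded. Left-orderable amenable groups are locally indicable by \cite{Morris}, and groups of increasing $C^1$ diffeomorphisms of $[0,1]$ are so by \cite{Thurston}.

Let $H$ be a nontrivial finitely generated group of increasing homeomorphisms of $\mathbb R$, each projective on finitely many pieces. Let $p\in[-\infty,\infty)$ be the infimum of the points moved by $H$. Taking right germs at $p$ maps $H$ into a point stabiliser of $\mathrm{PSL}_2(\mathbb R)$, which is metabelian. The image is nontrivial, since some generator moves points arbitrarily close to $p$. Hence $H$ has a nontrivial finitely generated abelian quotient, and therefore a nontrivial finite one.
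\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
With $g$ and $Z$ as in Proposition~\ref{prop:aperiodic}, the set $F\cup Zg^{-1}$ is a tile by Lemma~\ref{lem:basic}. It has $|F|+k$ elements, and $k$ depends only on $|F|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corD}]
Let $d$ be odd and sufficiently large. By Novikov--Adian theory, every nonempty reduced word representing $1$ in $B(2,d)$ contains a fifth power; see \cite[Statement 1]{AL} or the first theorem of \cite{Coulon}. So the free generators of $B(2,d)$ are aperiodically free. If $d$ divides $n$, then $B(r,n)$ maps onto $B(2,d)$, and any lift of an aperiodically free pair is aperiodically free. Now apply Theorem~\ref{thmC}.
\end{proof}

\begin{remark}
Showing that aperiodic words survive is the usual way to prove that a group built by graded small cancellation is infinite; see \cite{Olshanskii} and \cite[Lemma 5.4]{GGO}. Theorem~\ref{thmC} applies to every such group in which words without fifth powers survive.
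\end{remark}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $F\subset G$ be finite and nonempty. Apply Lemma~\ref{lem:independent} with $W=F$ and $\varepsilon=1/2$, and pick a section $\xi$ as in part (2). Let $\cP=\cP_S$ and $\cQ=\cP_{SF^{-1}}$, and let $E$ be the part of the tower $\cQ$ containing $\xi$. For $f\in F$ we have $S\subset SF^{-1}f$, so $\cQ f$ refines $\cP$. The sets $Ef$ lie in distinct parts of $\cP$ by the choice of $\xi$. Lemma~\ref{lem:gluing} with $U=X$ now gives a tile containing $F$. The second assertion follows from Proposition~\ref{prop:folner}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmF}]
Let $G$ be countable and acylindrically hyperbolic. By Hull and Osin \cite[Theorem 1.2]{HO}, it acts with finite kernel on a countably infinite set $\Omega$, transitively on $n$-tuples of distinct points for every $n$. Since the CCC property lifts through finite kernels, we may assume that the action is faithful.

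Let $X$ be the set of linear orders on $\Omega$. For each finite $S\subset\Omega$, partition $X$ according to the order induced on $S$. This is a tower, because every permutation of $S$ is realised by an element of $G$. These towers form an invariant family in which any two have a common refinement. Let $x\in X$ be isomorphic to the usual order on $\mathbb N$. It has no nontrivial automorphism, so for $g\neq1$ the orders $x$ and $xg$ differ on some finite set. Proposition~\ref{prop:ccc} applies.

Now let $\mathbf F\leq G\leq\mathbf V$. We view $\mathbf V$ as a group of right-continuous piecewise linear bijections of $[0,1)$, with dyadic breakpoints and slopes that are powers of $2$ \cite{CFP}. Let $\Omega$ be the set of dyadic rationals in $[0,1)$. Make $\Omega\times\ZZ/2\ZZ$ a bundle over $\Omega$ by setting
\[
(\omega,i)g=(\omega g,\ i+\log_2g'_+(\omega)),
\]
where $g'_+$ is the right derivative. For every $s\in\Omega$, the group $\mathbf F$ has elements with right derivative $2$ at $s$ and support in an arbitrarily short interval $[s,s+\delta]$. Hence every finite $S\subset\Omega$ is independent, and the $\cP_S$ form an invariant family of towers with common refinements.

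Each $g\neq1$ moves infinitely many points of $\Omega$. So the sections fixed by $g$ form a closed nowhere dense subset of the compact space of all sections. By the Baire category theorem some section has trivial stabiliser, and Proposition~\ref{prop:ccc} applies again.
\end{proof}

We end with three questions. Theorem~\ref{thmA} reduces the amenable case of the problem to the first of them.

\begin{question}
Is every finitely generated simple amenable group monotileable?
\end{question}

The induction in Proposition~\ref{prop:reduction} gives no control on the boundary of the tile.

\begin{question}
Does every countable locally graded amenable group have a F{\o}lner sequence of tiles?
\end{question}

Likewise, we do not know how to nest the tiles of Proposition~\ref{prop:aperiodic}.

\begin{question}
Is every countable group containing an aperiodically free pair CCC?
\end{question}

\begin{thebibliography}{99}

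\bibitem{AL} S.~I. Adian and I.~G. Lysenok, \emph{On groups all of whose proper subgroups are finite cyclic}, Math. USSR-Izv. \textbf{39} (1992), 905--957.

\bibitem{Akhmedov} A. Akhmedov, \emph{Big tiles in hyperbolic groups}, arXiv:2309.02607.

\bibitem{Alon} N. Alon, \emph{The linear arboricity of graphs}, Israel J. Math. \textbf{62} (1988), 311--325.

\bibitem{AS} N. Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{CFP} J.~W. Cannon, W.~J. Floyd and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. \textbf{42} (1996), 215--256.

\bibitem{CMR} P. Cecchi Bernales, E. Molina and C. Rivas, \emph{Extensions of congruent monotileable (and amenable) groups}, arXiv:2611.34879.

\bibitem{Chou} C. Chou, \emph{Elementary amenable groups}, Illinois J. Math. \textbf{24} (1980), 396--407.

\bibitem{CJKMST} C.~T. Conley, S.~C. Jackson, D. Kerr, A.~S. Marks, B. Seward and R.~D. Tucker-Drob, \emph{F{\o}lner tilings for actions of amenable groups}, Math. Ann. \textbf{371} (2018), 663--683.

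\bibitem{Coulon} R. Coulon, \emph{Detecting trivial elements of periodic quotients}, Bull. Soc. Math. France \textbf{146} (2018); arXiv:1211.4267.

\bibitem{GJS} S. Gao, S. Jackson and B. Seward, \emph{Group colorings and Bernoulli subflows}, Mem. Amer. Math. Soc. \textbf{241} (2016), no.~1141.

\bibitem{GGO} G. Goffer, B. Greenfeld and A.~Yu. Olshanskii, \emph{Asymptotic Burnside laws}, arXiv:2409.09630.

\bibitem{HO} M. Hull and D. Osin, \emph{Transitivity degrees of countable groups and acylindrical hyperbolicity}, Israel J. Math. \textbf{216} (2016), 307--353.

\bibitem{JM} K. Juschenko and N. Monod, \emph{Cantor systems, piecewise translations and simple amenable groups}, Ann. of Math. \textbf{178} (2013), 775--787.

\bibitem{Lothaire} M. Lothaire, \emph{Combinatorics on words}, Cambridge University Press, 1997.

\bibitem{MM} J. MacManus and L. Mineh, \emph{Tiling in some nonpositively curved groups}, arXiv:2401.09545.

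\bibitem{Monod} N. Monod, \emph{Groups of piecewise projective homeomorphisms}, Proc. Natl. Acad. Sci. USA \textbf{110} (2013), 4524--4527.

\bibitem{Morris} D.~W. Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. \textbf{6} (2006), 2509--2518.

\bibitem{Nek} V. Nekrashevych, \emph{Palindromic subshifts and simple periodic groups of intermediate growth}, Ann. of Math. \textbf{187} (2018), 667--719.

\bibitem{Neumann} B.~H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem{Olshanskii} A.~Yu. Ol'shanskii, \emph{Geometry of defining relations in groups}, Kluwer, 1991.

\bibitem{OW} D.~S. Ornstein and B. Weiss, \emph{Entropy and isomorphism theorems for actions of amenable groups}, J. Analyse Math. \textbf{48} (1987), 1--141.

\bibitem{Rosenfeld} M. Rosenfeld, \emph{Another approach to non-repetitive colorings of graphs of bounded degree}, Electron. J. Combin. \textbf{27} (2020), Paper 3.43.

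\bibitem{Thurston} W.~P. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology \textbf{13} (1974), 347--352.

\bibitem{Weiss} B. Weiss, \emph{Monotileable amenable groups}, in Topology, ergodic theory, real algebraic geometry, Amer. Math. Soc. Transl. Ser.~2, vol.~202, 2001, 257--262.

\end{thebibliography}

\end{document}
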